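\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theoremAlph}{Theorem}
\renewcommand{\thetheoremAlph}{\Alph{theoremAlph}}
\newtheorem{corollaryAlph}[theoremAlph]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\ttimes}{\mathbin{\widetilde{\times}}}

\begin{document}

\title{Free circle actions on connected sums of products of spheres}
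\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the formula of Duan and of Galaz-Garc\'ia and Reiser for circle bundles over connected sums to sums along complex projective spaces, and use it to study which connected sums of products of two spheres admit a free circle action. In even dimensions, such an action exists if and only if the Euler characteristic vanishes. In odd dimensions, we give a necessary and sufficient condition when the number of summands is odd or the dimension is at most $11$. In particular, $\#_m(S^3\times S^6)$ admits no free circle action for $m\geq 2$, which answers a question of Galaz-Garc\'ia and Reiser. In the remaining case we obtain a sufficient and a necessary condition, each of which is optimal for an infinite family.
\end{abstract}

\maketitle

\section{Introduction and main results}

A basic problem in the theory of transformation groups is to decide whether a given closed manifold admits a smooth free circle action. The Euler characteristic of such a manifold must vanish, but sufficient conditions are harder to find. For simply-connected manifolds, the problem has been solved in dimension $5$ by Duan and Liang \cite{DL05} and in dimension $6$ by Goldstein and Lininger \cite{GL71} and Duan \cite{Du}. Several classes of $7$-manifolds were treated by Jiang \cite{J14}, Xu \cite{Xu} and Reiser \cite{Re26}, and certain highly connected manifolds by Jiang and Su \cite{JS25}.

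In this article we consider connected sums of products of spheres. Fix $n\geq 5$, write $Q_a=S^a\times S^{n-a}$, and let $\tQ=S^2\ttimes S^{n-2}$ be the total space of the non-trivial linear $S^{n-2}$-bundle over $S^2$. Following Galaz-Garc\'ia and Reiser \cite{GR25}, we say that $M^n$ is \emph{of the form \eqref{EQ:FORM}} if
\begin{equation}\label{EQ:FORM}
M\cong M_1\#\dots\#M_r,\qquad M_i\in\{Q_2,\dots,Q_{n-2},\tQ\},\tag{$*$}
\end{equation}
where $r=0$ stands for $S^n$. They showed that such a manifold admits a free circle action in each of the following situations \cite[Corollary D and Theorem E]{GR25}:
\begin{itemize}
\item $\chi(M)=0$ and the partial alternating sums of the Betti numbers satisfy certain sign and parity conditions;
\item $n$ is odd and $M$ has sufficiently many summands $Q_2$ or $\tQ$, depending on the other summands;
\item $\chi(M)=0$ and $n\leq 10$, with the additional hypothesis $b_3\leq 1+b_2+b_4$ if $n=9$.
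\end{itemize}
They also proved that $\#_m(S^3\times S^6)$ has no free circle action for odd $m\geq3$ \cite[Proposition 6.6]{GR25}, and left the case of even $m$ open.

These existence results rest on a formula for a circle bundle over a connected sum \cite[Theorem A]{GR25}, which generalizes \cite[Theorem B]{Du}. Our starting point is a version of this formula in which the point at which the sum is taken is replaced by a complex projective space.

\begin{theoremAlph}\label{T:SUM}
Let $P_i\to B_i$, $i=1,2$, be principal $S^1$-bundles over closed, connected, oriented $(n-1)$-manifolds, and let $0\leq 2k\leq n-3$. Suppose that $\C P^k$ is embedded in both $B_i$ so that $P_i$ restricts to the Hopf bundle $S^{2k+1}\to\C P^k$, and fix an orientation-reversing isomorphism of the two normal bundles. Let $P\to B_1\#_{\C P^k}B_2$ be the bundle obtained by removing tubular neighborhoods and gluing. If $S^{2k+1}\subseteq P_1$ bounds an embedded disc, then
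\[P\cong P_1\#\Sigma,\]
where $\Sigma$ is obtained from $P_2$ by surgery on $S^{2k+1}$ with respect to the framing induced by this disc.
\end{theoremAlph}

For $k=0$ and $n\geq 6$, the hypothesis says that the fiber of $P_1$ is null-homotopic. Then $\Sigma$ is one of the two twisted suspensions of $B_2$, and \cite[Proposition 3.10]{GR25} decides which one, so we recover \cite[Theorem A]{GR25}. The proof follows the same scheme as in that case. The gain is that we can now add to a manifold with a free circle action two products of spheres whose dimensions are far apart. In even dimensions this removes all restrictions except the obvious one.

\begin{theoremAlph}\label{T:EVEN}
An even-dimensional manifold $M$ of the form \eqref{EQ:FORM} admits a free circle action if and only if $\chi(M)=0$.
\end{theoremAlph}

Now let $n$ be odd. Then $\chi(M)=0$, but there are other obstructions. In each summand of $M$ exactly one of the two spheres has odd dimension, and we list these dimensions as
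\[3\leq d_1\leq d_2\leq\dots\leq d_r\leq n-2.\]
Thus an odd number $1<j<n$ occurs $b_j(M)$ times in the list. The answer depends on the parity of $r$.

\begin{theoremAlph}\label{T:ODD_ODD}
Let $M^n$ be of the form \eqref{EQ:FORM} with $n$ odd and $r$ odd. Then $M$ admits a free circle action if and only if
\[d_i+d_{r-i}+d_r>n\qquad\text{for all }1\leq i\leq \tfrac{r-1}{2}.\]
\end{theoremAlph}

\begin{theoremAlph}\label{T:ODD_EVEN}
Let $M^n$ be of the form \eqref{EQ:FORM} with $n$ odd and $r$ even.
\begin{enumerate}
\item $M$ admits a free circle action if one of the following holds:
\begin{enumerate}
\item[(a)] $d_i+2d_{r+1-i}>n$ for all $1\leq i\leq \frac r2$;
\item[(b)] $b_2(M)>0$ and $b_4(M)>0$;
\item[(c)] $M$ is non-spin and $b_2(M)\geq2$.
\end{enumerate}
\item If $n\leq 11$ and $M$ admits a free circle action, then one of \emph{(a)--(c)} holds.
\item If $M$ admits a free circle action, then, for each $1\leq i\leq\frac r2$, the number $\sigma=d_i+d_{r+1-i}$ satisfies $n<\sigma+d_r$ or $n\leq 2\sigma-3$.
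\end{enumerate}
\end{theoremAlph}

Theorems \ref{T:EVEN}--\ref{T:ODD_EVEN} decide the existence problem for all manifolds of the form \eqref{EQ:FORM}, except when $n\geq13$ is odd, $r$ is even, and $M$ satisfies the condition in item (3) but none of (a)--(c). We do not have a complete answer in this case. The next theorem shows that each of the two bounds is optimal for an infinite family, and that between them the answer depends on divisibility by powers of $2$.

\begin{theoremAlph}\label{T:TWO}
Let $n,p,q$ be odd with $3\leq p\leq q\leq n-2$, and let $M=Q_p\#Q_q$.
\begin{enumerate}
\item If $2^{(p+1)/2}$ divides $p+q$, then $M$ admits a free circle action if and only if $n\leq 2(p+q)-3$.
\item If $p=3$ and $q\equiv3\bmod 4$, then $M$ admits a free circle action if and only if $n<p+2q$.
\end{enumerate}
\end{theoremAlph}

For example, $(S^3\times S^{2q})\#(S^q\times S^{q+3})$, with $q\geq 3$ odd, admits a free circle action if and only if $q\equiv1\bmod4$. Taking $q=5$ shows that item (2) of Theorem \ref{T:ODD_EVEN} fails in dimension $13$.

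We record three consequences. The first answers the question left open in \cite{GR25}, and the second is a version of \cite[Theorem E(1)]{GR25} in which the added summands do not depend on $M$.

\begin{corollaryAlph}\label{C:APPL}
\begin{enumerate}
\item For $m\geq2$ and $n\geq5$, the manifold $\#_m(S^3\times S^{n-3})$ admits a free circle action if and only if $n\in\{5,7\}$.
\item If $M^n$ is of the form \eqref{EQ:FORM} and $n\geq7$ is odd, then $M\#Q_2\#Q_4$ and $M\#\tQ\#\tQ$ admit free circle actions.
\item A free $T^s$-action whose quotient $B$ is even-dimensional and of the form \eqref{EQ:FORM} extends to a free $T^{s+1}$-action if and only if $\chi(B)=0$.
\end{enumerate}
\end{corollaryAlph}

The article is structured as follows. Section \ref{S:PRELIM} collects facts on manifolds of the form \eqref{EQ:FORM} and on gyrations. In Section \ref{S:SUMS} we prove Theorem \ref{T:SUM}, and in Section \ref{S:CONSTR} we use it to add summands to manifolds with free circle actions. Section \ref{S:ORBIT} is concerned with the cohomology of the orbit space, from which the obstructions come. The remaining results are proved in Section \ref{S:PROOFS}.

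\section{Preliminaries}\label{S:PRELIM}

All manifolds and actions are smooth, and corners are smoothed without mention. Representations of $S^1$ are real and orthogonal. We write $\R$ for the trivial and $\C$ for the standard representation, and $D(V)$ and $S(V)$ for the unit disc and unit sphere of $V$. The sphere $S^{2k+1}=S(\C^{k+1})$ carries the Hopf action. Cohomology has coefficients in $\F$ unless stated otherwise. We write $\int_Y$ for evaluation on the fundamental class of a closed manifold $Y$, and $v(Y)=\Sq^{-1}w(Y)$ for the total Wu class.

\subsection{Manifolds of the form \eqref{EQ:FORM}}
By \cite[Lemma 6.2]{GR25}, a manifold of the form \eqref{EQ:FORM} is determined up to diffeomorphism by its dimension, its Betti numbers, and whether or not it is spin. We may therefore assume that $\tQ$ occurs exactly once if $M$ is non-spin. Note that $Q_a\cong Q_{n-a}$. All summands admit orientation-reversing diffeomorphisms, so orientations play no role in these connected sums.

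\begin{lemma}\label{L:COHOM}
Let $M^n$ be of the form \eqref{EQ:FORM}. Products of classes of positive degree and Steenrod squares $\Sq^i x$, $i>0$, vanish in $H^j(M)$ for $j<n$. Moreover, $v(M)=1+w_2(M)$.
\end{lemma}
\begin{proof}
The complement of a point in $M$ is homotopy equivalent to a wedge of spheres, which gives the first claim. The manifolds $Q_a$ are stably parallelizable, and the stable tangent bundle of $\tQ$ is pulled back from $S^2$. Hence $w(M)=1+w_2(M)$, and this class is fixed by $\Sq$ by the first claim.
\end{proof}

\subsection{Gyrations}
For a closed, connected manifold $F$, let $F_0$ be the complement of an open disc in $F$, and set
\[\G_k(F)=\partial(D^{2k+2}\times F_0).\]
This is the result of surgery on $S^{2k+1}\times F$ along $S^{2k+1}\times\{\mathrm{pt}\}$. Such manifolds, called \emph{gyrations}, go back to Gonz\'alez Acu\~na. See \cite{Ch25} for their history and homotopy theory, and \cite{CT26} for their role in sphere fibrations over connected sums. The following lemma is of a well-known type (cf.\ \cite[Lemma 2]{GLM13}, \cite[Proposition 3.2]{Du} and \cite[Theorem B]{GR25}).

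\begin{lemma}\label{L:GYR}
Let $k\geq0$, $p,q\geq2$ and $n=\dim F+2k+1$.
\begin{enumerate}
\item If $F=S^p\times S^q$, then $\G_k(F)\cong Q_p\#Q_q$.
\item If $F=S(\xi\oplus\R)$ for a vector bundle $\xi$ of rank $q$ over $S^2$, then $\G_k(F)\cong Q_2\#Q_q$ if $w_2(\xi)=0$, and $\G_k(F)\cong\tQ\#Q_q$ otherwise.
\item If $F=\C P^2$, then $\G_k(F)\cong\tQ$.
\end{enumerate}
\end{lemma}
\begin{proof}
The reduced integral homology of $F_0$ has a basis of embedded spheres: the two factors in (1), a section with normal bundle $\xi$ and a fiber in (2), and $\C P^1$ in (3). Placing them over distinct interior points of $D^{2k+2}$, we obtain disjoint spheres of codimension at least $4$ in $Z=D^{2k+2}\times F_0$. Their normal bundles are trivial, except for the $2$-spheres on which $w_2$ is non-zero. Let $Z_1\subseteq\operatorname{int}Z$ be a boundary connected sum of tubular neighborhoods of these spheres. Then $\partial Z_1$ is the asserted connected sum.

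The manifold $\partial Z$ is simply-connected by van Kampen's theorem, and $Z\setminus\operatorname{int}Z_1$ is simply-connected by general position. Since $H_*(Z,Z_1;\Z)=0$, the latter is an h-cobordism between $\partial Z_1$ and $\partial Z$. Its dimension is $n+1\geq6$, so it is a product \cite{Mi65}.
\end{proof}

\section{Connected sums along projective spaces}\label{S:SUMS}

We say that an embedding of $S^{2k+1}$ \emph{bounds an embedded disc} if it extends to an embedding of $D^{2k+2}$. The inward normal of the boundary of the disc, together with a trivialization of the normal bundle of the disc, is then a normal framing of the sphere. We call a framing \emph{induced} by the disc if it is homotopic to one of this kind, up to a constant linear change of frame.

\begin{lemma}\label{L:MODEL}
Let $K$ be a compact, connected manifold of dimension $j\geq2$ with non-empty boundary, and let $D^j\subseteq\operatorname{int}K$. Then $S^{2k+1}\times\{0\}\subseteq\partial(D^{2k+2}\times K)$ bounds an embedded disc that induces the product framing.
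\end{lemma}
\begin{proof}
Let $c$ be a neat arc in $K$ from $0$ to a point $y\in\partial K$. Take the disc $(S^{2k+1}\times c)\cup(D^{2k+2}\times\{y\})$. Its normal bundle is pulled back from the normal bundle of $c$ in $K$. A trivialization of the latter induces a framing that is constant along $S^{2k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:SUM}]
Let $j=n-2k-1$, and let $U_i\subseteq P_i$ be the preimage of the open tubular neighborhood of $\C P^k$. The induced framing identifies the closure of $U_1$, and hence that of $U_2$, with $S^{2k+1}\times D^j$.

Apply Lemma \ref{L:MODEL} to $S^n=\partial(D^{2k+2}\times D^j)$, and form $P_1\#S^n\cong P_1$ at an interior point of $D^{2k+2}\times S^{j-1}$ that is not on the disc of that lemma. By the disc theorem and the uniqueness of tubular neighborhoods \cite[Chapter III]{Ko93}, there is a diffeomorphism $P_1\to P_1\#S^n$ that carries the given disc to this model disc and the framed neighborhood $U_1$ to the product neighborhood. Therefore
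\[P_1\setminus U_1\cong P_1\#(D^{2k+2}\times S^{j-1}),\]
and on the boundary this is the identification given by the framing. Gluing on $P_2\setminus U_2$ yields $P_1\#\Sigma$.
\end{proof}

Note that the diffeomorphism $P\cong P_1\#\Sigma$ is the identity on $P_2\setminus U_2$. This allows us to iterate the construction, for which we use the following notion.

\begin{definition}
Let $P^n$ carry a free circle action, and let $V$ be a representation of dimension $n-2k-1$. A \emph{$(k,V)$-tube} is an equivariant embedding $S^{2k+1}\times D(V)\hookrightarrow P$. It is \emph{trivial} if its core $S^{2k+1}\times\{0\}$ bounds an embedded disc that induces the framing given by the tube. The disc need not be invariant.
\end{definition}

\begin{lemma}\label{L:LOWER}
If a free circle action has an $(l,V)$-tube, then it has a trivial $(k,V\oplus\C^{l-k})$-tube for every $0\leq k<l$.
\end{lemma}
\begin{proof}
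By induction we may assume $k=l-1$. The normal bundle of $S^{2l-1}$ in $S(\C^l\oplus\C)\times D(V)$ is equivariantly isomorphic to $S^{2l-1}\times(\C\oplus V)$, which gives a tube. Its core bounds the hemisphere on which the last complex coordinate is real and non-negative. The inward normal is $1\in\C$, and the normal bundle of the hemisphere is the product bundle with fiber $i\R\oplus V$. Hence the tube is trivial.
\end{proof}

From now on, the phrase ``$P$ has a trivial $(k,V)$-tube'' means that $P$ is a closed, connected, orientable $n$-manifold that admits a free circle action with such a tube.

\begin{proposition}\label{P:INSERT}
Suppose that $P$ has a trivial $(k,V)$-tube. Let $E\to D^{2k+2}$ be a fiber bundle whose fiber $F$ is a closed, simply-connected manifold of dimension $\dim V\geq 2$, and suppose that the Hopf action lifts to $\partial E$. Suppose further that there are disjoint fiberwise embeddings
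\[\psi\colon D^{2k+2}\times D(V)\hookrightarrow E,\qquad\psi'\colon D^{2k+2}\times D(V')\hookrightarrow E,\]
with $\dim V'=\dim V$, which are equivariant over $S^{2k+1}$. Then $P\#\G_k(F)$ has a trivial $(k,V')$-tube.
\end{proposition}
\begin{proof}
The action on $\partial E$ is free, and $\psi$ restricts to a $(k,V)$-tube in $\partial E$. Remove the interiors of the two $(k,V)$-tubes from $P$ and $\partial E$, and glue equivariantly. By Theorem \ref{T:SUM}, this gives a free action on $P\#\Sigma$, where $\Sigma$ is obtained from $\partial E$ by surgery along $\psi$.

Choose a connection on $E$ that restricts to the product connections on the images of $\psi$ and $\psi'$. Radial parallel transport gives a trivialization $E\cong D^{2k+2}\times F$ in which both embeddings are products. Hence $\Sigma\cong\G_k(F)$. The restriction of $\psi'$ is a $(k,V')$-tube in $P\#\Sigma$. It is trivial by Lemma \ref{L:MODEL} with $K=F_0$, because the connected sum can be formed away from the disc constructed there.
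\end{proof}

\section{Adding summands}\label{S:CONSTR}

By a \emph{pair} we mean two integers $a,c\in\{2,\dots,n-2\}$ such that $a+c-n$ is odd. Its \emph{length} is the integer $k\geq0$ defined by
\[2k+1=|a+c-n|.\]

\begin{proposition}\label{P:PAIR}
Let $a,c$ be a pair of length $k$, and suppose that $P$ has a trivial $(k,V)$-tube. Then $P\#Q_a\#Q_c$ has a trivial $(k,V)$-tube in each of the following cases:
\begin{enumerate}
\item $V=\C^s\oplus\R^t$ with $t\geq1$;
\item $V=\C^m$, $a\leq c$ are odd, and $a+2c>n$;
\item $V=\C^m$, $a\leq c$ are odd, $2^{(a+1)/2}$ divides $a+c$, and $n\leq2(a+c)-3$.
\end{enumerate}
\end{proposition}
\begin{proof}
Set $(p,q)=(a,c)$ if $a+c<n$, and $(p,q)=(n-a,n-c)$ otherwise. Then $p+q=\dim V$ and $Q_p\#Q_q\cong Q_a\#Q_c$. We first show that it suffices to find a smooth equivariant map
\begin{equation}\label{EQ:GAUSS}
\gamma\colon S^{2k+3}\to\mathrm{Gr}_p(V)
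\end{equation}
to the Grassmannian of real $p$-planes in $V$. Given $\gamma$, identify $D^{2k+2}$ with a hemisphere in $S^{2k+3}$ bounded by $S^{2k+1}$. Let $E\to D^{2k+2}$ be the bundle whose fiber over $z$ is
\[S(\gamma(z)\oplus\R)\times S(\gamma(z)^\perp\oplus\R)\subseteq(V\oplus\R)^2.\]
The circle acts diagonally on $\partial E$. Writing $v\in D(V)$ as $v_1+v_2\in\gamma(z)\oplus\gamma(z)^\perp$, define
\[\psi_\pm(z,v)=\left(z,\frac{(v_1,\pm1)}{|(v_1,\pm1)|},\frac{(v_2,\pm1)}{|(v_2,\pm1)|}\right).\]
These are disjoint fiberwise embeddings, equivariant over $S^{2k+1}$. The claim then follows from Proposition \ref{P:INSERT} and Lemma \ref{L:GYR}.

It remains to construct $\gamma$. In case (1), the representation $V$ has subrepresentations of all dimensions, so we can take $\gamma$ constant. The same works in cases (2) and (3) if $a+c>n$, since then $p$ is even. So assume that $p=a$ and $q=c$ are odd, with $2m=p+q=n-2k-1$.

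In case (2) we have $2k+1<q$, hence $2k+3\leq q$. Split $V=\C^{(p-1)/2}\oplus\C^{(q+1)/2}$, regard $S^{2k+3}$ as an invariant subsphere of $S(\C^{(q+1)/2})$, and set $\gamma(z)=\C^{(p-1)/2}\oplus\R z$.

In case (3) we have $k+2\leq m$, so $S^{2k+3}\subseteq S(V)$. We use the classical Hurwitz--Radon construction. The complex Clifford algebra on $p-1$ generators is the algebra of complex matrices of size $2^{(p-1)/2}$ \cite[Section I.4]{LM89}, and this number divides $m$. Hence there are anticommuting unitary maps $J_1,\dots,J_{p-1}$ of $\C^m$ with $J_i^2=-1$. For $|z|=1$, the vectors $z,J_1z,\dots,J_{p-1}z$ are orthonormal for the real inner product. Let $\gamma(z)$ be their real span. Since the $J_i$ are complex linear, $\gamma$ is equivariant.
\end{proof}

\begin{remark}
For $V=\C^m$, a map as in \eqref{EQ:GAUSS} is the same as a real subbundle of rank $p$ in the sum of $m$ Hopf line bundles over $\C P^{k+1}$. Any such subbundle therefore yields a free circle action on $Q_p\#Q_q$. This relates the case left open in the introduction to the generalized vector field problem over complex projective spaces.
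\end{remark}

The next proposition produces non-spin summands. It also allows us to pass from a representation without fixed vectors to one with fixed vectors.

\begin{proposition}\label{P:TWIST}
\begin{enumerate}
\item Let $\epsilon\in\{1,2\}$, let $V_0$ be a representation, and set
\[V_+=\C^{1+\epsilon}\oplus V_0,\qquad V_-=\C\oplus\R^{2\epsilon}\oplus V_0.\]
Suppose that $P$ has a trivial $(k,V_+)$-tube or a trivial $(k,V_-)$-tube. Then $P\#\tQ\#Q_{2k+3}$, if $\epsilon=1$, and $P\#Q_2\#Q_{2k+3}$, if $\epsilon=2$, has a trivial $(k,V_-)$-tube.
\item If $P$ has a trivial $(k,\C\oplus\R^2)$-tube, then so does $P\#\tQ$.
\end{enumerate}
\end{proposition}
\begin{proof}
In both cases we apply Proposition \ref{P:INSERT} to $E=D^{2k+2}\times F$, where $F$ carries a circle action and $\psi,\psi'$ are given by invariant discs around two distinct fixed points. The resulting summands are then identified by Lemma \ref{L:GYR}.

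(1) Let $\lambda\in S^1$ act on $\C^2$ by $(z_0,z_1)\mapsto(z_0,\lambda z_1)$. This induces an action on the tautological line bundle $L\to\C P^1$, with weight $0$ over $[1:0]$ and weight $1$ over $[0:1]$. Let $\xi$ be the sum of $\epsilon$ copies of $L$ and the product bundle with fiber $V_0$, and let $F=S(\xi\oplus\R)$. The two points $(0,\pm1)$ over $[0:1]$ are fixed and have isotropy representation $V_+$. The two corresponding points over $[1:0]$ have isotropy representation $V_-$. Finally, $\xi$ has rank $n-2k-3$, and $w_2(\xi)\neq0$ if and only if $\epsilon=1$.

(2) Take $F=\C P^2$ with the action $[z_0:z_1:\lambda z_2]$. Every point of the fixed line has isotropy representation $\C\oplus\R^2$.
\end{proof}

Suppose we are given an action with a tube and a list of pairs. To \emph{add the pairs} means to go through the list in order of non-increasing length, applying Proposition \ref{P:PAIR} (or, where specified, Proposition \ref{P:TWIST}) to each pair, and using Lemma \ref{L:LOWER} whenever the length drops. In particular, we obtain the following.

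\begin{lemma}\label{L:ADD}
Suppose that $P$ has a free circle action with an $(l,\C^s\oplus\R^t)$-tube, where $t\geq1$. Then any list of pairs of length less than $l$ can be added to $P$. If the tube is trivial, then pairs of length $l$ are also allowed.\qed
\end{lemma}

\section{The cohomology of the orbit space}\label{S:ORBIT}

In this section, $M$ is of the form \eqref{EQ:FORM}, has odd dimension $n=2h+1$, and carries a free circle action. Let $\pi\colon M\to B$ be the projection onto the orbit space, which is a closed, simply-connected $2h$-manifold. Set $A=H^*(B)$, and let $e\in A^2$ be the mod $2$ Euler class. We analyze $A$ by means of the Gysin sequence, extending computations in \cite[Proposition 6.6]{GR25} and \cite{JS25}.

\subsection{Strings}
Choose a decomposition of the graded $\F[e]$-module $A$ into cyclic summands with homogeneous generators. We call these summands \emph{strings}. A string generated by $x\in A^a$ with $e^kx\neq0=e^{k+1}x$ has \emph{length} $k$ and \emph{type} $(a,a+2k+1)$, and we call the two entries of the type its \emph{endpoints}. The Gysin sequence
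\[0\to A/eA\xrightarrow{\pi^*}H^*(M)\xrightarrow{\pi_!}\ker(e\colon A\to A)\to0\]
shows that each integer $j$ occurs exactly $b_j(M)$ times as an endpoint. Hence there are $r+1$ strings. Each has one odd endpoint, and these odd endpoints are $d_1,\dots,d_r,n$. We call the string generated by $1$ the \emph{unit string}.

Since $TM\cong\pi^*TB\oplus\R$, we have $\pi^*v(B)=v(M)$. By Lemma \ref{L:COHOM}, for $a>0$,
\begin{equation}\label{EQ:WU}
v_a(B)\in eA\quad\text{unless $a=2$ and $M$ is non-spin.}
\end{equation}

\begin{lemma}\label{L:DUAL}
There are as many strings of type $(a,c)$ as of type $(n-c,n-a)$. If such strings exist and have length $k$, then there are $x\in A^a$ and $y\in A^{n-c}$ with $\int_Be^kxy=1$. For $a>0$, the number of strings of type $(a,n-a)$ is even, unless $a=2$ and $M$ is non-spin.
\end{lemma}
\begin{proof}
Let $K_j$ be the kernel of multiplication by $e^j$ on $A$. The generators of the strings of length $k$ form a basis of $G_k=K_{k+1}/(K_k+eK_{k+2})$, and $(x,y)\mapsto\int_Be^kxy$ is a well-defined symmetric form on $G_k$. This form is non-degenerate. Indeed, by Poincar\'e duality, $K_{k+1}^\perp=e^{k+1}A$. So if $x\in K_{k+1}$ represents an element of the radical, then $e^kx=e^{k+1}z$ for some $z$, and $x=(x-ez)+ez\in K_k+eK_{k+2}$. The form pairs degree $a$ with degree $n-(a+2k+1)$, which proves the first two claims.

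For the last claim, let $x\in K_{k+1}$ have degree $a$, where $2a+2k=n-1$. Since $\Sq\,e=e+e^2$, the class $\Sq^{-1}(e^k)$ is the sum of $e^k$ and higher powers of $e$, and the latter annihilate $x$. Hence
\[\int_Be^kx^2=\int_B\Sq\big(x\,\Sq^{-1}(e^k)\big)=\int_Bv(B)\,x\,\Sq^{-1}(e^k)=\int_Bv_a(B)\,e^kx.\]
This vanishes if $v_a(B)\in eA$. By \eqref{EQ:WU}, the form on the degree $a$ part of $G_k$ is then alternating as well as non-degenerate, so this part has even dimension.
\end{proof}

\begin{lemma}\label{L:SHORT}
Suppose that the unit string has length $l<h$. Then, apart from one string of type $(n-2l-1,n)$, all other strings have length less than $l$.
\end{lemma}
\begin{proof}
Choose $z\in H^{2l+1}(M)$ with $\pi_!z=e^l$. For $x\in A^a$ with $a>0$ we have $e^lx=\pi_!(z\,\pi^*x)$. By Lemma \ref{L:COHOM}, this vanishes unless $a=n-2l-1$. So any other string of length at least $l$ has type $(n-2l-1,n)$, and $n$ occurs only once as an endpoint.
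\end{proof}

Suppose now that $M$ is spin or that there is no string of type $(2,n-2)$. By Lemma \ref{L:DUAL}, the strings whose type is not $(0,n)$ can be grouped into \emph{couples}, consisting of two strings of types $(a,c)$ and $(n-c,n-a)$. As there are $r+1$ strings, it follows that
\begin{equation}\label{EQ:PARITY}
\text{the unit string has type $(0,n)$ if and only if $r$ is even.}
\end{equation}
The odd endpoints $p,q$ of a couple of length $k$ satisfy
\begin{equation}\label{EQ:COUPLE}
p+q=\begin{cases}n-(2k+1),&\text{if its generators have odd degree (namely $p$ and $q$)},\\ n+(2k+1),&\text{if its generators have even degree.}\end{cases}
\end{equation}

\subsection{Closing up the disc bundle}
The manifold $M$ bounds a boundary connected sum $W$ of disc bundles over spheres of dimension at most $h$, all of which are trivial except for one over $S^2$ if $M$ is non-spin. Glue $W$ to the disc bundle associated with $\pi$. We obtain a closed, orientable $(n+1)$-manifold $X$ with an embedding $\iota\colon B\hookrightarrow X$. Let $\iota_!\colon A^{j-2}\cong H^j(X,W)\to H^j(X)$ be the Gysin map, and set $u=\iota_!(1)$. This is the reduction of an integral class, and
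\[\iota^*u=e,\qquad\iota_!\iota^*z=uz,\qquad\int_Xuz=\int_B\iota^*z.\]

\begin{lemma}\label{L:X}
\begin{enumerate}
\item The map $\iota^*\colon H^j(X)\to A^j$ is an isomorphism for $j\leq h$.
\item The image of $\iota_!$ contains all products of classes of positive degree, all classes $\Sq^iz$ with $i>0$, the class $v_4(X)$, and, if $M$ is spin, the class $v_2(X)$. In degrees at most $h+2$, this image consists of multiples of $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $H^j(X,B)\cong H^j(W,M)\cong H_{n+1-j}(W)=0$ for $j\leq h+1$, which proves (1). The image of $\iota_!$ is the kernel of the restriction to $W$. The listed classes lie in this kernel, since $W$ is homotopy equivalent to a wedge of spheres and $w(W)=1+w_2(W)$, with $w_2(W)=0$ if $M$ is spin. The last claim follows from (1) and the formula $\iota_!\iota^*z=uz$.
\end{proof}

\begin{lemma}\label{L:LONG}
Let $M$ be spin and $r$ even, and let $p\leq q$ be the odd endpoints of a couple. Suppose that $p+q+d_r\leq n$, and set $m=\frac{p+q}{2}$. Then there are $x\in H^p(X)$ and $y\in H^q(X)$ with $xy=u^m$, $\Sq^1x=0$ and $x^2=0$. Moreover, $n\leq4m-3$.
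\end{lemma}
\begin{proof}
By \eqref{EQ:PARITY}, we have $\int_Xu^{h+1}=\int_Be^h=1$. By \eqref{EQ:COUPLE}, the couple is generated in degrees $p$ and $q$, and its length $k$ satisfies $n=2m+2k+1$. Since $2q\leq q+d_r<n$, Lemmas \ref{L:DUAL} and \ref{L:X} give $x\in H^p(X)$ and $y\in H^q(X)$ with $\int_Xu^{k+1}xy=1$.

The cohomology of $M$ vanishes in positive even degrees less than $n-d_r$, and $n-d_r\geq2m$. Hence $A^{2j-2}=\F e^{j-1}$ for $1\leq j\leq m$, so the image of $\iota_!$ in degree $2j$ is $\F u^j$. By Lemma \ref{L:X}, the non-zero class $xy$ therefore equals $u^m$. Likewise, any class $\Sq^1z$ of degree $2j\leq2m$ has the form $\lambda u^j$, and
\[\lambda=\int_Xu^{h+1-j}\Sq^1z=\int_X\Sq^1(u^{h+1-j}z)=0,\]
because $X$ is orientable. Thus $\Sq^1x=0$ and $x^2=\Sq^1\Sq^{p-1}x=0$. It follows that $u^mx=x^2y=0$, whereas $u^{k+1}x\neq0$. Hence $k+2\leq m$, that is, $n\leq4m-3$.
\end{proof}

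\subsection{Dimensions $9$ and $11$}

\begin{proposition}\label{P:LOW}
Let $n\in\{9,11\}$ and let $r$ be even. Suppose that $b_2(M)b_4(M)=0$, and that $M$ is spin or $b_2(M)=1$. Then $b_3(M)\leq\frac r2$.
\end{proposition}
\begin{proof}
Write $b_j=b_j(M)$, and assume that $2b_3\geq r+2$.

\emph{Step 1: The unit string has type $(0,n)$, and, if $M$ is non-spin, there is no string of type $(2,n-2)$.} By \eqref{EQ:PARITY}, it suffices to prove the second statement. Suppose that $M$ is non-spin and that such a string exists. It is unique, since $b_2=1$. By Lemma \ref{L:DUAL}, the remaining $r$ strings form couples, except possibly for one of type $(0,n)$. As $r$ is even, there is none of type $(0,n)$. Our string has length $h-2$, so by Lemma \ref{L:SHORT} the unit string has length $h-1$ and type $(0,n-2)$. Then $n-2$ occurs twice as an endpoint, contradicting $b_{n-2}=1$.

\emph{Step 2: A $10$-manifold.} If $n=9$, let $Y=X$. If $n=11$, let $Y=B$ and redefine $u=e$. In both cases, $Y$ is a closed, orientable $10$-manifold. We identify $H^j(Y)$ with $A^j$ for $j\leq4$, and we have
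\begin{equation}\label{EQ:INT}
\int_Yuz=\int_Be^{h-4}\,z|_B\qquad\text{for }z\in H^8(Y).
\end{equation}
In particular, $u^5\neq0$ by Step 1. Write $v_j=v_j(Y)$. For $x,y\in H^3(Y)$, the classes $\Sq^1x$, $\Sq^2x$, $xy$ and $v_4$ are multiples of $u$, and so is $v_2$ if $M$ is spin. This follows from Lemma \ref{L:X} if $n=9$, and from Lemma \ref{L:COHOM} and the Gysin sequence if $n=11$.

\emph{Step 3: If $t\in H^2(Y)$ and $u^3t=0$, then $u^2t=0$.} By \eqref{EQ:INT} and Poincar\'e duality on $Y$ and $B$, for $j\in\{2,3\}$ we have
\begin{equation}\label{EQ:TRANSFER}
u^jt=0\iff e^{j+h-5}t=0.
\end{equation}
If $e^{h-2}t=0$ and $e^{h-3}t\neq0$, then there is a string of length $h-3$ generated in degree $2$. It has type $(2,n-4)$, which is impossible because $b_2b_{n-4}=b_2b_4=0$.

\emph{Step 4: We have $u^2v_2=0$, and $v_4=u^2+ut$ with $u^2t=0$.} First note that $\int_Yu^4v_2=\int_Y\Sq^2(u^4)=0$. If $M$ is spin, then $v_2\in\F u$, so $v_2=0$. If $M$ is non-spin, write $v_2=\lambda u+t'$, where $t'$ is a linear combination of generators of strings. By Step 1, the strings generated in degree $2$ have length at most $h-3$, so $u^3t'=0$ by \eqref{EQ:TRANSFER}. Hence $\lambda=0$, and $u^2v_2=0$ by Step 3.

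Now write $v_4=u^2+ut$. For every $z\in H^2(Y)$ we have
\[\int_Yv_4u^2z=\int_Y\Sq^4(u^2z)=\int_Yu^4z.\]
Thus $u^3t=0$, and $u^2t=0$ by Step 3.

\emph{Step 5: There are $x,y\in H^3(Y)$ with $\Sq^1x=0$ and $\int_Yu^2xy=1$.} Let $\mu$ and $\mu'$ be the numbers of strings of types $(3,n-3)$ and $(2,3)$, respectively. Since $b_{n-1}=0$, no string generated in degree $3$ has length greater than $h-3$. Hence the form $\int_Yu^2xy=\int_Be^{h-3}xy$ on $A^3$ has rank $\mu$. The remaining strings with endpoint $3$ have type $(3,c)$ with $c$ even and $4\leq c\leq n-5$. The Betti numbers in these degrees $c$ add up to $r-b_2-b_3$. Therefore
\[\mu\geq b_3-\mu'-(r-b_2-b_3)\geq2+b_2-\mu'.\]
On the other hand, $\Sq^1$ maps $A^3$ to $eA^2$, which has dimension $1+b_2-\mu'<\mu$. So the kernel of $\Sq^1$ is not contained in the radical of the form.

\emph{Step 6: The contradiction.} Take $x,y$ as in Step 5. Then $\Sq^2\Sq^2x=\Sq^3\Sq^1x=0$. Also, $\Sq^3x\,\Sq^1y=\Sq^1(\Sq^2x\,\Sq^1y)=0$, since $Y$ is orientable. The Cartan formula now gives
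\[\int_Yv_4xy=\int_Y\Sq^4(xy)=\int_Y\Sq^2x\,\Sq^2y=\int_Y\Sq^2\big((\Sq^2x)y\big)=\int_Yv_2(\Sq^2x)y.\]
By Step 2, we can write $\Sq^2x=ux'$ with $x'\in H^3(Y)$, and both $x'y$ and $xy$ are multiples of $u$. By Step 4, the right-hand side is therefore $0$, while the left-hand side is $\int_Yu^2xy=1$.
\end{proof}

\section{Proof of Theorems \ref{T:EVEN}--\ref{T:TWO} and Corollary \ref{C:APPL}}\label{S:PROOFS}

\begin{proof}[Proof of Theorem \ref{T:EVEN}]
A free circle action generates a nowhere vanishing vector field, so the condition is necessary. For the converse, call $Q_a$ even or odd according to the parity of $a$, and count $\tQ$ as even. Each even summand raises the Euler characteristic by $2$, and each odd summand lowers it by $2$. So $\chi(M)=0$ means that there is one more odd summand than there are even ones.

Choose an odd summand and write it as $Q_{2l+1}$ with $2l+1\geq\frac n2$. The Hopf action on its first factor has an $(l,\R^t)$-tube, where $t=n-2l-1\geq3$. Match the even summands bijectively with the remaining odd ones. This gives pairs $a,c$ with $a\leq\frac n2$ even and $c\geq\frac n2$ odd, where $a=2$ for $\tQ$. Both $a$ and $n-c$ lie in $[2,\frac n2]$, so the length $k$ of each pair satisfies
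\[2k+1=|a-(n-c)|\leq\tfrac n2-2<2l+1.\]
If $M$ is spin, the claim follows from Lemma \ref{L:ADD}.

If $M$ is non-spin, we add the pairs in the same way, except for the pair $2,c$ that contains $\tQ$. When its turn comes, we have a trivial $(k,\C^{l-k}\oplus\R^t)$-tube with $l-k\geq1$ and $2k+3=n-c$. This representation is of the form $V_-$ with $\epsilon=1$. Hence Proposition \ref{P:TWIST}(1) adds $\tQ\#Q_c$ and leaves a trivial tube of the same kind.
\end{proof}

In odd dimensions we will use the following observation.

\begin{lemma}\label{L:MATCH}
If the numbers $d_1\leq\dots\leq d_{2s}$ are grouped into $s$ pairs, then for every $i\leq s$ one of these pairs has sum at most $d_i+d_{2s+1-i}$.
\end{lemma}
\begin{proof}
The partners of the indices $1,\dots,i$ are distinct, so one of them is at most $2s+1-i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ODD_ODD}]
Suppose that the inequalities hold, and write $d_r=2l+1$. If $M$ is spin, start with the Hopf action on the first factor of $Q_{d_r}$. If $M$ is non-spin, then $d_r=n-2$. In that case start with the scalar action on $\tQ$, viewed as the sphere bundle of a complex vector bundle over $S^2$ with odd first Chern class. Either action has an $(l,\R^{n-d_r})$-tube. For $1\leq i\leq\frac{r-1}{2}$ we have
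\[-d_r<d_i+d_{r-i}-n<d_r,\]
where the first inequality is the hypothesis and the second holds because $d_i<n$ and $d_{r-i}\leq d_r$. So the pairs $d_i,d_{r-i}$ have length less than $l$, and Lemma \ref{L:ADD} applies.

Conversely, suppose that $M$ admits a free circle action. If $M$ is non-spin, then $d_r=n-2$ and the inequalities are automatic, so assume that $M$ is spin. By \eqref{EQ:PARITY}, the unit string has type $(0,d_t)$ for some $t$, and it forms a couple with the string of type $(n-d_t,n)$. By Lemma \ref{L:SHORT} and \eqref{EQ:COUPLE}, the other couples group the numbers $d_i$, $i\neq t$, into pairs $p,q$ with $p+q+d_t>n$. If $t\neq r$, interchange the roles of $d_t$ and $d_r$. This decreases none of the triple sums, so we may assume $t=r$. Lemma \ref{L:MATCH} now gives the inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ODD_EVEN}]
(1) Write $n=2h+1$. Every pair has length at most $h-2$. By Lemma \ref{L:LOWER}, the Hopf action on $S^n$ has a trivial $(k,\C^{h-k})$-tube for each $k<h$.

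Assume (a). If $M$ is spin, add the pairs $d_i,d_{r+1-i}$ to $S^n$ using Proposition \ref{P:PAIR}(2). If $M$ is non-spin, do the same until the turn of the pair $d_1,d_r$ comes, where $d_r=n-2$. Its length $k$ satisfies $2k+3=d_1$, and $\C^{h-k}$ is of the form $V_+$ with $\epsilon=1$. So Proposition \ref{P:TWIST}(1) adds $\tQ\#Q_{d_1}$. The new tube has a trivial summand in its representation, and the remaining pairs can be added by Lemma \ref{L:ADD}.

Assume (b). Then $n\geq 7$, and both $n-2$ and $n-4$ occur among the $d_i$. They form a pair of length $h-3$. Group the other $d_i$ into pairs arbitrarily. Those with length greater than $h-3$ are of the form $n-2,n-2$, and we add them to $S^n$ first, using Proposition \ref{P:PAIR}(2). The result has a trivial $(h-3,\C^3)$-tube. Now apply Proposition \ref{P:TWIST}(1), with $\epsilon=2$ and $V_0=0$ if $M$ is spin, and with $\epsilon=1$ and $V_0=\C$ otherwise. This adds $Q_2\#Q_{n-4}$ or $\tQ\#Q_{n-4}$, respectively. All remaining pairs can then be added by Lemma \ref{L:ADD}.

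Assume (c). The Hopf action on $Q_{n-2}$ has an $(h-1,\R^2)$-tube, hence a trivial $(h-2,\C\oplus\R^2)$-tube. By Proposition \ref{P:TWIST}(2), $Q_{n-2}\#\tQ$ has such a tube as well. Group the remaining $r-2$ summands into pairs arbitrarily and apply Lemma \ref{L:ADD}.

(2) If $n\leq7$, then (a) always holds. If $n\in\{9,11\}$, then (a) fails if and only if $d_{r/2+1}=3$, that is, if and only if $b_3(M)>\frac r2$. If (b) and (c) fail as well, this contradicts Proposition \ref{P:LOW}.

(3) Suppose that $\sigma+d_r\leq n$. Then $d_r\leq n-6$, so $b_2(M)=0$ and $M$ is spin. By \eqref{EQ:PARITY}, the couples group $d_1,\dots,d_r$ into pairs. By Lemma \ref{L:MATCH}, one of these pairs $p,q$ satisfies $p+q\leq\sigma$. Lemma \ref{L:LONG} gives $n\leq2(p+q)-3\leq2\sigma-3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:TWO}]
Since $p+2q\leq2(p+q)-3$, Theorem \ref{T:ODD_EVEN}(3) shows that there is no free circle action if $n>2(p+q)-3$. Item (1) then follows by applying Proposition \ref{P:PAIR}(3) to $S^n$.

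For item (2), an action exists if $n<2q+3$, by Theorem \ref{T:ODD_EVEN}(1), and we have just excluded $n>2q+3$. So let $n=2q+3$, and suppose that there is a free circle action. The case $q=3$ contradicts Theorem \ref{T:ODD_EVEN}(2), so $q\geq7$. The number $m=\frac{q+3}{2}$ is odd, the manifold $X$ has dimension $4m-2$, and $u^{2m-1}\neq0$ by \eqref{EQ:PARITY}.

Let $x\in H^3(X)$ and $y\in H^q(X)$ be as in Lemma \ref{L:LONG}. The space $H^3(X)\cong A^3$ injects into $H^3(M)$, so it is spanned by $x$. By Lemma \ref{L:X}, we get $\Sq^2x=\lambda ux$ with $\lambda\in\{0,1\}$. Hence $\Sq\,x=(1+u)^\lambda x$, and applying $\Sq$ to $xy=u^m$ yields
\[x\,\Sq\,y=u^m(1+u)^{m-\lambda}.\]
In the top degree this reads
\[x\,\Sq^{q+1}y=\binom{m-\lambda}{m-1}u^{2m-1}.\]
The binomial coefficient is $m$ or $1$, so the right-hand side is non-zero. The left-hand side vanishes because $y$ has degree $q$. This is a contradiction.
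\end{proof}

\begin{proof}[Proof of Corollary \ref{C:APPL}]
(1) If $n$ is even, the Euler characteristic is $2-2m\neq0$. If $n$ is odd, all $d_i$ equal $3$. For odd $m$, the claim follows from Theorem \ref{T:ODD_ODD}. For even $m$, it follows from Theorem \ref{T:ODD_EVEN}: use item (1) for $n\leq7$, item (2) for $n=9$, and item (3) for $n\geq11$.

(2) Both manifolds have $d_r=n-2$. If their number of summands is odd, Theorem \ref{T:ODD_ODD} applies. Otherwise they satisfy (b) and (c) of Theorem \ref{T:ODD_EVEN}, respectively.

(3) An extension induces a free circle action on $B$, so $\chi(B)=0$. Conversely, if $\chi(B)=0$, then Theorem \ref{T:EVEN} gives a principal circle bundle $B\to B'$. Since $B'$ is simply-connected, the Gysin sequence shows that $H^2(B';\Z)\to H^2(B;\Z)$ is surjective. Hence the given $T^s$-bundle over $B$ is the pull-back of a $T^s$-bundle $P'\to B'$. Its total space $P'\times_{B'}B$ is a principal $T^{s+1}$-bundle over $B'$.
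\end{proof}

\begin{thebibliography}{99}

\bibitem{Ch25}
S.~Chenery, \emph{On Fico's Lemmata and the homotopy type of certain gyrations}, arXiv:2506.18893.

\bibitem{CT26}
S.~Chenery and S.~Theriault, \emph{Pullbacks of sphere fibrations over connected sums}, arXiv:2604.12586.

\bibitem{Du}
H.~Duan, \emph{Circle actions and suspension operations on smooth manifolds}, arXiv:2202.06225.

\bibitem{DL05}
H.~Duan and C.~Liang, \emph{Circle bundles over 4-manifolds}, Arch. Math. (Basel) \textbf{85} (2005), 278--282.

\bibitem{GR25}
F.~Galaz-Garc\'ia and P.~Reiser, \emph{Free torus actions and twisted suspensions}, Forum Math. Sigma \textbf{13} (2025), e3, 1--31. arXiv:2305.06068.

\bibitem{GLM13}
S.~Gitler and S.~L\'opez de Medrano, \emph{Intersections of quadrics, moment-angle manifolds and connected sums}, Geom. Topol. \textbf{17} (2013), 1497--1534.

\bibitem{GL71}
R.~Goldstein and L.~Lininger, \emph{A classification of 6-manifolds with free $S^1$ actions}, Proceedings of the Second Conference on Compact Transformation Groups, Part I, Lecture Notes in Math. 298, Springer, 1972, 316--323.

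\bibitem{J14}
Y.~Jiang, \emph{Regular circle actions on 2-connected 7-manifolds}, J. Lond. Math. Soc. (2) \textbf{90} (2014), 373--387.

\bibitem{JS25}
Y.~Jiang and Y.~Su, \emph{Free circle actions on $(n-1)$-connected $(2n+1)$-manifolds}, Pacific J. Math. \textbf{338} (2025), 1--17.

\bibitem{Ko93}
A.~A.~Kosinski, \emph{Differential manifolds}, Academic Press, 1993.

\bibitem{LM89}
H.~B.~Lawson and M.-L.~Michelsohn, \emph{Spin geometry}, Princeton University Press, 1989.

\bibitem{Mi65}
J.~Milnor, \emph{Lectures on the h-cobordism theorem}, Princeton University Press, 1965.

\bibitem{Re26}
P.~Reiser, \emph{Free circle actions and positive Ricci curvature on manifolds with the cohomology ring of $S^2\times S^5$}, SIGMA (2026), Paper 094. arXiv:2603.29838.

\bibitem{Xu}
F.~Xu, \emph{Free circle actions on certain simply connected 7-manifolds}, arXiv:2409.04938.

\end{thebibliography}

\end{document}
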